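# Three approximation questions for algebraic tori: a parity argument

Claude

*Autonomous unpublished manuscript*

## Introduction

A torus $T$ over a global field $K$ may fail to satisfy weak approximation. One can still hope to approximate up to the maximal compact subgroups $T(O_v)\subset T(K_v)$. Let $S$ be a finite set of non-archimedean places.

**Semi-local question** *Is $\prod_{v\in S}T(K_v)$ generated by $T(K)$ and $\prod_{v\in S}T(O_v)$?*

The case of one place is due to Bruhat and Tits. It is recorded in [CTS2], Remark 8.3, along with the following problem.

**Local question** *For a torus $T$ over a non-archimedean local field $K$, is $T(K)$ generated by its maximal compact subgroup $T(O_K)$ and the R-equivalence class $RT(K)$ of $1$?*

A third problem, the **Global question**, comes from Bourqui's work [B] on heights on toric varieties over function fields. It is stated in §2.

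Colliot-Thélène and Suresh [CTSu] proved that all three answers are negative. Let $\mathbf F$ be a finite field of odd characteristic in which $-1$ is a square. Their local example is defined over any local field with residue field $\mathbf F$, and the other two over $\mathbf F(\lambda)$. This note gives an elementary proof of their theorem and removes these restrictions:

* *The local question has a negative answer over every non-archimedean local field* (Proposition 4.1).
* *The semi-local and global questions have negative answers, with one and the same torus, over every function field in one variable over a finite field* (Proposition 5.1).

The proof in [CTSu] constructs a lattice for the Klein group and computes a coflasque resolution of it. It then uses the description of R-equivalence from [CTS1] for the local question, and the Endo–Miyata theorem for the semi-local one. Zidani [Z] has recently given counterexamples to the question of Bruhat and Tits, by means of the Kottwitz homomorphism, flasque resolutions and the Brauer–Hasse–Noether theorem. Related examples over $\mathbf Q$ occur in Oki's work [O]. A counterexample at one place yields a local one ([CTSu], Prop. 2.2), but does not by itself settle the global question.

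Here no resolution is constructed and no cohomology is used. We take the torus
$$N_1(x_1)\,N_2(x_2)\,N_3(x_3)=1$$
given by the norms from the three quadratic subfields of a biquadratic extension. If two of the factors have even valuation, so does the third. Each question is answered by applying this remark to suitable valuations.

The ingredients have a history. The choice of the splitting field, and the idea of detecting the failure by a parity, come from [CTSu]. Products of three quadratic norms appear in [CF], Exercise 5. Colliot-Thélène studies this very torus in [CT], §§3–5, and the argument of Lemma 3.1 below occurs in the proof of his Théorème 4.1, where it shows that a quaternion algebra is unramified. Our §4 is an elementary form of Manin's principle that unramified Brauer classes are constant on R-equivalence classes. The contribution of this note is to see that this parity answers all three questions directly.

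Notation is fixed in §§1 and 2. The proof occupies §§3 to 5. In §6, which is not needed for the proof, we recover the results for the particular torus of [CTSu] and treat the question of Bruhat and Tits.

## §1 Norms, quasi-trivial tori, R-equivalence: reminders

Discrete valuations are normalised to have image $\mathbf Z$, and local fields are non-archimedean. Let $M'/M$ be a separable quadratic extension of complete discretely valued fields. If it is unramified, its nonzero norms have even valuation. Suppose that $M$ is local. In the unramified case every unit of $M$ is a norm ([Se], V, §2). In the ramified case the norm of a uniformiser is a uniformiser.

A $K$-torus is *quasi-trivial* if it is a product of tori $R_{E/K}\mathbf G_m$, with $E/K$ finite separable field extensions. The $K$-characters of $R_{E/K}\mathbf G_m$ are the powers of $N_{E/K}$, since the Galois group permutes a basis of the character lattice transitively.

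*R-equivalence* on $T(K)$ is the equivalence relation generated by $\varphi(a)\sim\varphi(b)$, where $U\subset\mathbf P^1_K$ is open, $\varphi:U\to T$ is a $K$-morphism and $a,b\in U(K)$.

If $K$ is local with valuation $v$ and $\chi$ is a $K$-character of $T$, then $v\circ\chi$ vanishes on $T(O_K)$, because $\mathbf Z$ has no nonzero compact subgroup.

## §2 Degrees and the global question

Let $K$ be a function field in one variable with finite field of constants $\mathbf F$. For a finite separable extension $E/K$ with idèle group $\mathbf I_E$, put
$$\deg_E(\eta)=\sum_w[\mathbf F_w:\mathbf F]\,w(\eta_w)\qquad(\eta\in\mathbf I_E),$$
where $\mathbf F_w$ is the residue field at the place $w$. One has the usual formulas
$$\deg_K(K^\times)=0,\qquad \deg_K\circ N_{E/K}=\deg_E,\qquad \deg_E|_{\mathbf I_K}=[E:K]\deg_K.\tag{1}$$

Let $T$ be a $K$-torus with cocharacter lattice $T_*$, split by a finite Galois extension $L/K$ with group $G$. The map $\deg_L$ induces
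$$\deg_{L,T}:T(\mathbf A_K)=(T_*\otimes\mathbf I_L)^G\to T_*^G .$$
Let $1\to F\to P\xrightarrow{\,p\,}T\to1$ be a flasque resolution [CTS1]. The only property of it that we use is that $P$ is quasi-trivial.

**Global question** *Do $T(\mathbf A_K)$ and $p(P(\mathbf A_K))$ have the same image under $\deg_{L,T}$?*

This is the form given in [CTSu], §3. For a $K$-character $\chi$ of $T$ and $\xi\in T(\mathbf A_K)$, we have
$$\langle\chi,\deg_{L,T}(\xi)\rangle=\deg_L\chi(\xi)=[L:K]\deg_K\chi(\xi).\tag{2}$$
So the answer is negative as soon as the two groups have different images under $\deg_K\circ\chi$ for some $\chi$. This also refutes Bourqui's original form of the question, which uses the map $\xi\mapsto(\chi\mapsto\deg_K\chi(\xi))$ in place of $\deg_{L,T}$.

## §3 A torus defined by three quadratic norms

Let $K$ be any field. Let $K_1,K_2$ be distinct separable quadratic extensions of $K$, and let $K_3$ be the third quadratic subfield of $L=K_1K_2$. Any two of the $K_i$ generate $L$. Write $N_i$ for the norm of $K_i/K$ and for its base changes. Define a torus $T\subset\prod_{i=1}^3R_{K_i/K}\mathbf G_m$ and a $K$-character $\chi$ of $T$ by
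$$T:\ N_1(x_1)N_2(x_2)N_3(x_3)=1,\qquad \chi(x_1,x_2,x_3)=N_3(x_3).$$
Over $L$ the equation says that a product of six coordinates is $1$, so $T_L\simeq\mathbf G_m^5$. For a field $M\supset K$, we write $K_i\subset M$ if $K_i$ embeds in $M$ over $K$.

**Lemma 3.1** *Let $M\supset K$ be a field, complete for a discrete valuation $w$. If $LM/M$ is unramified and $K_1\not\subset M$, then $w(\chi(t))$ is even for every $t\in T(M)$.*

*Proof* Write $t=(x_1,x_2,x_3)$. If $K_i\not\subset M$, then $K_i\otimes_KM$ is an unramified quadratic field extension of $M$, so $w(N_i(x_i))$ is even. This applies to $i=1$. It also applies to at least one of $i=2,3$, since $K_1\subset K_2K_3$. The three integers $w(N_i(x_i))$ have sum zero, so all three are even. ∎

Note that *the hypotheses hold if $w$ is trivial on $K$ and its residue field does not contain $K_1$.* Indeed, $LM$ is then generated by a root of a monic polynomial over $K$ whose discriminant is nonzero, hence a unit. Moreover, a copy of $K_1$ in $M$ would lie in the valuation ring and inject into the residue field.

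**Lemma 3.2** *Let $M\supset K$ be a local field with valuation $v$. If $K_1M/M$ is unramified of degree $2$ and $K_2M/M$ is ramified, then $v(\chi(t_0))=1$ for some $t_0\in T(M)$.*

*Proof* The extension $K_3M/M$ is ramified too, since $K_2\subset K_1K_3$. Choose uniformisers $\pi_2$ of $K_2M$ and $\pi_3$ of $K_3M$. Then $N_2(\pi_2)/N_3(\pi_3)$ is a unit, so it equals $N_1(x_1)$ for some $x_1\in K_1M$. Take $t_0=(x_1,\pi_2^{-1},\pi_3)$. ∎

## §4 The local equality fails over every local field.

Let $K$ be a local field with valuation $v$ and uniformiser $\pi$. Let $K_1/K$ be the unramified quadratic extension and $K_2/K$ any ramified separable quadratic extension. The Eisenstein polynomial $X^2+\pi X+\pi$ provides one in every characteristic. Take $T$ and $\chi$ as in §3.

**Proposition 4.1** *One has $T(O_K)\cdot RT(K)\neq T(K)$.*

*Proof* The homomorphism $v\circ\chi$ vanishes on $T(O_K)$ and takes the value $1$ on $T(K)$, by Lemma 3.2. It therefore suffices to show that its parity is constant on R-equivalence classes.

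Let $\varphi:U\to T$ and $a,b\in U(K)$ be as in §1. Choose a coordinate $s$ on $\mathbf P^1_K$ for which $a$ and $b$ are finite, and factor
$$\chi\circ\varphi=c\prod_jQ_j(s)^{n_j},$$
with $c\in K^\times$, distinct monic irreducible $Q_j\in K[s]$, and $n_j\ne0$. No $Q_j$ vanishes at $a$ or $b$, since $\chi\circ\varphi$ is invertible on $U$.

Suppose $n_j$ is odd. View $\varphi$ as a point of $T$ over the $Q_j$-adic completion of $K(s)$. By Lemma 3.1, the residue field $E_j=K[s]/(Q_j)$ must contain $K_1$. Hence $Q_j(a)=N_{E_j/K}(a-\bar s)$ is a norm from $K_1$, and its valuation is even.

It follows that $v(\chi(\varphi(a)))\equiv v(c)\pmod 2$. The same holds for $b$. ∎

## §5 The semi-local and global equalities fail over every function field.

Let $K$ and $\mathbf F$ be as in §2, and write $\deg v=[\mathbf F_v:\mathbf F]$. Choose a place $v_0$ of odd degree. For $K=\mathbf F(\lambda)$ take $\lambda=0$. In general one exists by F. K. Schmidt's theorem that the degrees of the places have greatest common divisor $1$ ([St], §5.1).

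Let $\mathbf F'/\mathbf F$ be the quadratic extension and put $K_1=K\mathbf F'$. This extension of $K$ is everywhere unramified, and $K_1\not\subset K_v$ when $\deg v$ is odd. Let $K_2/K$ be any separable quadratic extension ramified at $v_0$, for example the one given by $X^2+\pi X+\pi$ with $\pi\in K$ and $v_0(\pi)=1$. Take $T$ and $\chi$ as in §3. Let $S$ be the finite set of places of odd degree that ramify in $L$. It contains $v_0$.

**Proposition 5.1**

*(i) One has $T(K)\cdot\prod_{v\in S}T(O_v)\neq\prod_{v\in S}T(K_v)$.*

*(ii) For every homomorphism $p:P\to T$ with $P$ a quasi-trivial $K$-torus, $\deg_{L,T}(p(P(\mathbf A_K)))$ is strictly smaller than $\deg_{L,T}(T(\mathbf A_K))$.*

*Proof* Lemma 3.2 gives $t_0\in T(K_{v_0})$ with $v_0(\chi(t_0))=1$. Let $\xi\in T(\mathbf A_K)$ have component $t_0$ at $v_0$ and $1$ elsewhere.

(i) For $t\in T(K)$ we have $\sum_v\deg v\cdot v(\chi(t))=0$. Every term with $v\notin S$ is even: either $\deg v$ is even, or Lemma 3.1 applies to $M=K_v$. Thus the homomorphism
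$$\prod_{v\in S}T(K_v)\to\mathbf Z/2,\qquad (t_v)\mapsto\sum_{v\in S}v(\chi(t_v)),$$
vanishes on $T(K)$. It also vanishes on $\prod_{v\in S}T(O_v)$, but not on $(\xi_v)_{v\in S}$.

(ii) The integer $\deg_K\chi(\xi)=\deg v_0$ is odd. By (2), it suffices to show that $\deg_K\chi(p(\eta))$ is even for all $\eta\in P(\mathbf A_K)$. Treating one factor at a time, we may assume $P=R_{E/K}\mathbf G_m$. Then $\chi\circ p=N_{E/K}^{\,n}$ for some integer $n$, and (1) gives
$$\deg_K\chi(p(\eta))=n\deg_E(\eta)\qquad(\eta\in P(\mathbf A_K)=\mathbf I_E).$$

If $K_1\subset E$, every residue field of $E$ contains $\mathbf F'$, so $\deg_E(\eta)$ is even.

If $K_1\not\subset E$, let $M=E((s))$. The étale $M$-algebra $E\otimes_KM$ decomposes as $M\times A$ for some algebra $A$. The point $(s,1)\in P(M)=M^\times\times A^\times$ has norm $s$, so $\chi(p(s,1))=s^n$. By Lemma 3.1, $n$ is even. ∎

This completes the proof of the results announced in the introduction.

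## §6 Two complements

**The torus of [CTSu].** Let $T'$ be the quotient of $T$ by the subtorus $\{(c,c^{-1},1)\}\simeq\mathbf G_m$. It has dimension $4$. The character $\chi$ factors through $T'$, and $T(M)\to T'(M)$ is onto for every field $M\supset K$, by Hilbert's Theorem 90. So Lemmas 3.1 and 3.2 hold for $(T',\chi)$. Since §§4 and 5 use nothing else about the torus, Propositions 4.1 and 5.1 hold for $T'$.

Let $\tau$ and $\sigma$ generate $\mathrm{Gal}(L/K_1)$ and $\mathrm{Gal}(L/K_2)$. The lattice of [CTSu], §4, is by definition the cocharacter lattice of the group $D\subset(R_{L/K}\mathbf G_m)^2$ given by
$$N_{L/K}(z)=1,\qquad \sigma(y)/y=z\,\tau(z),\qquad \tau(y)/y=z\,\sigma(z).$$
Here $z$ determines $y$ up to $\mathbf G_m$, so $\dim D\le4$. Put $y=(x_1x_2)^{-1}$ and $z=x_1x_2x_3$. On $T$ we have
$$z\,\tau(z)=x_1^2N_2(x_2)N_3(x_3)=x_1/\sigma(x_1)=\sigma(y)/y.$$
This implies $N_{L/K}(z)=1$, and the third equation follows by symmetry. The resulting homomorphism $T\to D$ has kernel $\{(c,c^{-1},1)\}$. It therefore identifies $T'$ with the maximal subtorus of $D$, which is the torus of [CTSu]. Taking $K_2=K(\sqrt\pi)$ in §4 and $K_2=\mathbf F(\sqrt\lambda)$ in §5, where then $S=\{0,\infty\}$, we recover exactly their examples.

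**A single place.** Let $K=\mathbf F(\lambda)$ have characteristic $2$. In §5 take for $K_2$ the extension $Y^2+Y=1/\lambda$, which ramifies only at $\lambda=0$. Then $S=\{v_0\}$, and Proposition 5.1 (i) answers the question of Bruhat and Tits. In other characteristics one replaces the degree formula by Hilbert's reciprocity law $\prod_v(a,r)_v=1$, valid for $a,r\in K^\times$.

**Proposition 6.1** *Let $K$ be a global field of characteristic not $2$, and $T$ the torus of §3 for $K_1=K(\sqrt a)$ and $K_2=K(\sqrt b)$. Let $v_0$ be a finite place, inert in $K_1$ and ramified in $K_2$. Suppose that at every other place one of $a,b,ab$ is a square. Then $T(K)\cdot T(O_{v_0})\ne T(K_{v_0})$.*

*Proof* For $t=(x_1,x_2,x_3)\in T(K)$ put
$$r=\chi(t)=N_3(x_3)=\big(N_1(x_1)N_2(x_2)\big)^{-1}.$$
For $v\neq v_0$, the element $r$ is a norm from $K_v(\sqrt a)$. This is clear if $a$ is a square in $K_v$. It follows from the expression with $N_3$ if $b$ is a square, and from the last expression if $ab$ is a square. By reciprocity $r$ is a norm from $K_{v_0}(\sqrt a)$ as well, so $v_0(r)$ is even. Now apply Lemma 3.2. ∎

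The hypotheses hold for the two splitting fields used in [Z]. For $K=\mathbf Q$, take $(a,b)=(11,3)$ and $v_0=3$: here $33$ is a square in $\mathbf Q_2$, and $3$ is a square in $\mathbf Q_{11}$ and in $\mathbf R$. For $K=\mathbf F_q(\lambda)$ with $q\equiv3\pmod4$, take $(a,b)=(\lambda(1-\lambda),\lambda)$ and $v_0=\infty$: here $ab$ is a square at $0$, $b$ is a square at $1$, and $-a$ is a square at $\infty$. At all remaining places $a$ and $b$ are units and the residue characteristic is odd, so one of $a,b,ab$ is a square.
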